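\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{problem}{Problem}
\newcommand{\subsec}[1]{\par\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\pf}{\par\noindent\textbf{Proof:} }
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\om}{\Omega}
\newcommand{\sone}{\mathsf{S}_1(\om,\om)}
\newcommand{\sfin}{\mathsf{S}_{fin}(\om,\om)}
\newcommand{\spl}{\mathsf{Split}(\om,\om)}
\newcommand{\pol}{\mathsf{Pol}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\covm}{\mathsf{cov}(\mathcal{M})}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}} \newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}} \newcommand{\cU}{\mathcal{U}}
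\newcommand{\cV}{\mathcal{V}} \newcommand{\cW}{\mathcal{W}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\begin{center}
{\large\bf Polarized and square bracket partition relations\\ for open covers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how far the number of colors in a coloring of tuples from
$\omega$--covers can be reduced by passing to $\omega$--subcovers. Either it
can always be reduced to the number of ways of interleaving the tuples, or
there is a coloring with infinitely many colors none of which can be omitted.
In particular, Scheepers' polarized partition relation holds exactly when all
finite powers of the space have both Menger's property and $\spl$. So it is
strictly weaker than $\sone$, and the least size of a set of reals for which
it fails is $\min\{\mathfrak d,\mathfrak u\}$. This answers both parts of a
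problem about that relation. The square bracket relation $\om\to[\om]^2_k$ is
shown to be equivalent to $\sone$ for all $2\le k\le\omega$; this was known for
$k\le 3$. We also answer a question of Scheepers on a partition relation for
Lusin sets.\footnote{AMS Classification: 03E02, 03E17, 05D10, 54D20.

Key words: $\omega$--cover, polarized partition relation, square bracket
relation, Rothberger property, Menger property, ultrafilter, Lusin set.}
\end{abstract}

\begin{center}\textbf{Introduction}\end{center}

Ramsey's theorem has an analogue for open covers in which the homogeneous set
is required to be a cover again. Whether the analogue is true depends on the
space. This paper concerns the weaker statements in which the subcover is
allowed to carry several colors.

By a \emph{space} we mean an infinite $T_1$ space all of whose finite powers
are Lindel\"of. Every infinite separable metrizable space qualifies. A family
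$\cU$ of open subsets of $X$ is an \emph{$\omega$--cover} if $X\notin\cU$ and
every finite subset of $X$ lies in a member of $\cU$. The collection of these
covers is written $\om$. Under our convention every $\omega$--cover contains a
countable one (Gerlits and Nagy \cite{GN}). We need three properties from
Scheepers \cite{S1}:
\begin{enumerate}
\item $\sone$: given $\cU_0,\cU_1,\ldots\in\om$, there are $U_n\in\cU_n$ with
 $\{U_n:n\in\omega\}\in\om$;
\item $\sfin$: given $\cU_0,\cU_1,\ldots\in\om$, there are finite
 $\cV_n\subseteq\cU_n$ with $\bigcup_n\cV_n\in\om$;
\item $\spl$: every $\omega$--cover contains two disjoint $\omega$--covers.
\end{enumerate}
With arbitrary open covers in place of $\omega$--covers, the first two become
the properties of Rothberger and Menger. A space satisfies $\sone$ iff all its
finite powers are Rothberger (Sakai \cite{Sa}). It satisfies $\sfin$ iff all
its finite powers are Menger (see Just, Miller, Scheepers and Szeptycki
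\cite[Theorem 3.9]{JMSS}).

The \emph{square bracket relation} $\om\to[\om]^n_k$ says that for every
$\cU\in\om$ and every $f:[\cU]^n\to k$ there is an $\omega$--cover
$\cV\subseteq\cU$ such that $f$ omits a value on $[\cV]^n$. For $n=k=2$ this
is the ordinary Ramsey property, which is equivalent to $\sone$ by \cite{S1}
and \cite[Theorem 6.1]{JMSS}. Scheepers \cite{S2} proved that
$\om\to[\om]^2_3$ is also equivalent to it. We know of no earlier result for
four or more colors. For ultrafilters the number of colors does matter: under
CH there is one which satisfies the relation for three colors but not for two
(Blass \cite{B1}).

The \emph{polarized relation}
\[
\binom{\om}{\om}\to\genfrac{[}{]}{0pt}{}{\om}{\om}^{1,1}_{k/<3}
\]
says that for all $\cU_1,\cU_2\in\om$ and every $f:\cU_1\times\cU_2\to k$
there are $\omega$--covers $\cV_l\subseteq\cU_l$ such that $f$ has fewer than
three values on $\cV_1\times\cV_2$. We write $\pol$ for the statement that
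this holds for every finite $k$. Scheepers \cite{S3} showed that $\sone$
implies $\pol$ and that $\pol$ implies $\sfin$. It is also known to imply
$\spl$. For a property $P$, let $\non(P)$ be the least cardinality of an
infinite set of reals without $P$. These implications give
$\covm\le\non(\pol)\le\min\{\mathfrak d,\mathfrak u\}$. The following problem
is recorded, with these facts, in Tsaban's list \cite[Section 14]{T}.

\begin{problem}\label{ppol}
Is the polarized relation equivalent to $\sone$? If not, is
$\non(\pol)=\covm$?
\end{problem}

We treat both relations at once. A \emph{type} is a sequence
$\bar n=(n_1,\dots,n_d)$ of positive integers whose sum $N$ is at least $2$. A
\emph{coloring of type $\bar n$} is a function on
$[\cU_1]^{n_1}\times\dots\times[\cU_d]^{n_d}$, where each $\cU_l$ is an
$\omega$--cover of $X$. A \emph{box} is a set
$[\cV_1]^{n_1}\times\dots\times[\cV_d]^{n_d}$, where each
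$\cV_l\subseteq\cU_l$ is an $\omega$--cover. Let $t_X(\bar n)$ be the least
$t$ such that every coloring of type $\bar n$ with finitely many values has at
most $t$ values on some box, and let it be $\infty$ if there is no such $t$. A
coloring into $\omega$ is \emph{strong} if it takes every value on every box.
Reducing a strong coloring modulo $k$ gives a coloring with $k$ values, all of
which appear on every box.

\begin{maintheorem}\label{main}
For every space $X$ and every type $\bar n$, either
\[
t_X(\bar n)=\frac{N!}{n_1!\cdots n_d!}
\]
or there is a strong coloring of type $\bar n$.
\begin{enumerate}
\item[(a)] If some $n_l\ge2$, the first alternative holds iff every finite
 power of $X$ is Rothberger.
\item[(b)] If all $n_l=1$, the first alternative holds iff every finite power
 of $X$ is Menger and satisfies $\spl$.
\end{enumerate}
\end{maintheorem}

By (a), each of the relations $\om\to[\om]^n_k$ with $n\ge 2$ and
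$2\le k\le\omega$ is equivalent to $\sone$. Part (b) with $d=2$ characterizes
$\pol$, and shows that the polarized relation is the same for all $k\geq 3$.
From it we deduce negative answers to both questions in Problem~\ref{ppol}.
The Cantor set satisfies $\pol$, and
$\non(\pol)=\min\{\mathfrak d,\mathfrak u\}$, which is consistently larger
than $\covm$. The implications and the cardinals $\non(P)$ are thus
\[
\begin{array}{ccccc}
\sone&\longrightarrow&\pol&\longrightarrow&\sfin\\[1mm]
\covm&&\min\{\mathfrak d,\mathfrak u\}&&\mathfrak d
\end{array}
\]
Whether the second arrow can be reversed is independent of ZFC.

Section~\ref{filters} relates splitting in finite powers to the filters
generated by covers. Section~\ref{strong} constructs the strong colorings, and
Section~\ref{positive} completes the proof of Theorem~\ref{main}.
Section~\ref{examples} contains the solution of Problem~\ref{ppol} and the
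independence result. Section~\ref{lusin}, which can be read separately,
settles a second Ramsey problem of Scheepers from \cite[Section 14]{T}.

\section{Filters and finite powers}\label{filters}

An \emph{indexed cover} of $X$ is a family $(U_a:a\in I)$, with $I$ countable,
whose set of terms is an $\omega$--cover. Repetitions are allowed. For finite
$E\subseteq X$ put
\[
I_E=\{a\in I:E\subseteq U_a\}.
\]
These sets form a base of a filter $\cF$ on $I$, the \emph{filter of the
cover}. It contains the cofinite sets, since we may put into $E$ a point
outside each of finitely many given $U_a$.

Call $A\subseteq I$ \emph{positive} if $\{U_a:a\in A\}$ is an
$\omega$--cover, that is, if $A$ meets every member of $\cF$. Positive sets
are infinite. Every finite partition of a positive set has a positive piece,
and every member of an ultrafilter extending $\cF$ is positive.

For a finite-to-one map $\varphi:I\to\omega$, let $\varphi(\cF)$ be the filter
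on $\omega$ with base $\{\varphi[I_E]:E\in[X]^{<\omega}\}$. It too contains
the cofinite sets. If $A$ is positive, then $\varphi[A]$ meets every member of
$\varphi(\cF)$. Hence
\begin{equation}\label{image}
\mbox{if $\varphi(\cF)$ is an ultrafilter and $A$ is positive, then }
\varphi[A]\in\varphi(\cF).
\end{equation}
We say that $X$ \emph{carries an ultrafilter} if $\varphi(\cF)$ is an
ultrafilter for some indexed cover of $X$ and some finite-to-one $\varphi$.

The first lemma is folklore.

\begin{lemma}\label{chain}
Let $q_1\subseteq q_2\subseteq\cdots$ be filters on $\omega$ whose union $q$
is a nonprincipal ultrafilter. Then $q=q_n$ for some $n$.
\end{lemma}
\pf Otherwise we can choose $n_0<n_1<\cdots$ and
$A_0\supseteq A_1\supseteq\cdots$ with
$A_i\in q_{n_{i+1}}\setminus q_{n_i}$ and $\min A_i\ge i$. For $e<2$ let $B_e$
be the union of the sets $A_i\setminus A_{i+1}$ with $i\equiv e\pmod 2$. Since
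$B_0\cup B_1=A_0$, some $B_e$ is in $q$. Take $i\not\equiv e\pmod 2$ so large
that $B_e\in q_{n_{i+1}}$. Then $A_i\cap B_e\subseteq A_{i+1}$ gives
$A_{i+1}\in q_{n_{i+1}}$, a contradiction.
\qed

\begin{theorem}\label{powers}
Suppose $X$ satisfies $\sfin$. Then the following are equivalent:
\begin{enumerate}
\item $X$ carries an ultrafilter.
\item Some finite power of $X$ fails $\spl$.
\end{enumerate}
\end{theorem}
\pf $1\Rightarrow2$: Let $(U_a:a\in I)$ and $\varphi$ be such that
$q=\varphi(\cF)$ is an ultrafilter. Let $q_n$ be generated by the cofinite
sets and the sets $\varphi[I_E]$ with $1\le|E|\le n$. By Lemma~\ref{chain},
fix $n$ with $q=q_n$. Define open subsets of $X^n$ by
\begin{equation}\label{wj}
W_j=\bigcup\{(U_a)^n:\varphi(a)=j\}.
\end{equation}
If $E$ is the set of coordinates of $x\in X^n$, then
$\{j:x\in W_j\}=\varphi[I_E]$.

Let $J=\{j:W_j=X^n\}$. Every member of $q_n$ contains all but finitely many
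points of $J$. Since $q_n$ is an ultrafilter, $J$ is finite. It follows that
$(W_j:j\notin J)$ is an indexed cover of $X^n$ whose filter is the ultrafilter
$\{A\setminus J:A\in q\}$. It has no two disjoint positive sets, so $X^n$
fails $\spl$.

\medskip
$2\Rightarrow1$: Take an $\omega$--cover of $X^n$ which does not contain two
disjoint $\omega$--covers. We may assume that it is countable and enumerate it
bijectively as $(W_j:j\in\omega)$. Its filter $q$ is an ultrafilter.

Let $\cU_m$ consist of the open $V\subseteq X$ such that $V^n\subseteq W_j$
for some $j\ge m$. Then $X\notin\cU_m$. If $E\subseteq X$ is finite, then
$E^n\subseteq W_j$ for some $j\ge m$, and there is an open $V\supseteq E$ with
$V^n\subseteq W_j$ (as in \cite[Lemma 3.3]{JMSS}). So $\cU_m\in\om$.

Choose finite $\cV_m\subseteq\cU_m$ whose union is an $\omega$--cover. Index
this cover by $I=\{(m,V):V\in\cV_m\}$, and let $\varphi(m,V)$ be some $j\ge m$
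with $V^n\subseteq W_j$. Then $\varphi$ is finite-to-one, and
\[
\varphi[I_E]\subseteq\{j:E^n\subseteq W_j\}
\]
for each finite $E$. The sets on the right form a base of $q$. Therefore
$\varphi(\cF)\supseteq q$, and so $\varphi(\cF)=q$.
\qed

In the next two lemmas $(U_a:a\in I)$ is an indexed cover of $X$ with filter
$\cF$, and $\varphi:I\to\omega$ is finite-to-one.

\begin{lemma}\label{nonq}
If $X$ satisfies $\sfin$, there is a finite-to-one $\psi:\omega\to\omega$
which is not injective on any member of $\varphi(\cF)$.
\end{lemma}
\pf For each $n$, the sets $U_a\cap U_b\cap U_c$ with
$n\le\varphi(a)<\varphi(b)<\varphi(c)$ form an $\omega$--cover, because every
$\varphi[I_E]$ is infinite. Apply $\sfin$ to these covers and fix a triple
$(a,b,c)$ for each selected set. Choose an increasing $h$ such that $h(n)$
exceeds $n$ and all the values of $\varphi$ on the triples selected at stage
$n$. Then for every finite $E$ there is an $n$ such that $\varphi[I_E]$ has at
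least three points in $[n,h(n))$.

Put $m_0=0$ and $m_{j+1}=h(m_j)$, and let $\psi$ have the value $j$ on
$[m_j,m_{j+1})$. If $n\in[m_j,m_{j+1})$, then
$[n,h(n))\subseteq[m_j,m_{j+2})$. So $\psi$ identifies two of the three
points.
\qed

The following is \cite[Theorem 6.1]{JMSS}, stated for indexed covers.

\begin{lemma}\label{q}
If $X$ satisfies $\sone$, then $\varphi$ is injective on some positive set.
\end{lemma}
\pf Let $\cW_n$ consist of the sets $\bigcap_{a\in s}U_a$, where
$s\in[I]^{n+1}$ and $\varphi$ is injective on $s$. These are $\omega$--covers.
Apply $\sone$, and let $s_n$ represent the set chosen from $\cW_n$.
Recursively pick $a_n\in s_n$ with $\varphi(a_n)\ne\varphi(a_i)$ for all
$i<n$. Then $\{a_n:n\in\omega\}$ is as required.
\qed

\begin{corollary}\label{noultra}
A space satisfying $\sone$ carries no ultrafilter.
\end{corollary}
\pf Suppose $\varphi(\cF)$ is an ultrafilter, and take $\psi$ from
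Lemma~\ref{nonq}. By Lemma~\ref{q}, $\psi\circ\varphi$ is injective on some
positive $A$. Then $\psi$ is injective on $\varphi[A]$, which belongs to
$\varphi(\cF)$ by (\ref{image}). This contradicts the choice of $\psi$.
\qed

\section{Strong colorings}\label{strong}

It is enough to color indices so that every color appears on positive sets.
Indeed, keep one index for each term of an indexed cover. The coloring then
becomes a coloring of open sets, and every $\omega$--subcover corresponds to a
positive set of indices.

\subsec{A tree of covers}

Let $T$ be the set of finite strictly increasing sequences of natural numbers.
Suppose that a countable $\omega$--cover $\cU_t$ is given for each $t\in T$,
and enumerate it as $\{U_{t,m}:t^\frown m\in T\}$. Let
\[
S=\{s\in T:s\neq\emptyset\mbox{ and }|s|=s(0)+1\}
\]
be the Schreier barrier, and for $s\in S$ put
\[
V_s=\bigcap_{i<|s|}U_{s\rest i,\,s(i)}.
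\]
Intersections of this kind with two factors occur in the proof of
\cite[Theorem 6.2]{JMSS}. Here the number of factors grows with the first
index, which forces a subcover to reach every level of $T$.

Given a finite $E\subseteq X$, we can choose $s(0),s(1),\dots$ in turn so that
$E\subseteq U_{s\rest i,s(i)}$, stopping after $s(0)+1$ steps. Thus
$(V_s:s\in S)$ is an indexed cover. For $A\subseteq S$ and $t\in T$ let
\[
A(t)=\{m:t^\frown m\mbox{ is an initial segment of some }s\in A\}.
\]

\begin{lemma}\label{level}
If $A\subseteq S$ is positive, then for every $n$ the family
\[
\{U_{t,m}:t\in T,\ |t|=n,\ m\in A(t)\}
\]
is an $\omega$--cover.
\end{lemma}
\pf Let $E\subseteq X$ be finite. Enlarge $E$ so that it is not contained in
$U_{\emptyset,m}$ for any $m<n$. Choose $s\in A$ with $E\subseteq V_s$. Then
$s(0)\ge n$, so $|s|>n$ and $E\subseteq U_{s\rest n,s(n)}$.
\qed

\begin{theorem}\label{square}
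If $X$ fails $\sone$, there is a strong coloring of type $(2)$.
\end{theorem}
\pf Let $(\cU_t:t\in T)$ be countable $\omega$--covers witnessing the failure.
No family formed by taking at most one set from each $\cU_t$ is an
$\omega$--cover. No member of $S$ is a proper initial segment of another, so
we may use the classical first difference coloring
\[
\Delta(\{s,s'\})=\min\{i:s(i)\ne s'(i)\}.
\]
Let $A\subseteq S$ be positive and let $n\in\omega$. By Lemma~\ref{level}
there is a $t$ of length $n$ with $|A(t)|\ge2$. So $A$ has two members which
extend $t$ and differ at $n$. Their color is $n$.
\qed

\begin{theorem}\label{nonmenger}
If $X$ fails $\sfin$, there is a strong coloring of type $(1,1)$.
\end{theorem}
\pf Let $(\cU_t:t\in T)$ be countable $\omega$--covers witnessing the failure.
The first cover is $(V_s:s\in S)$, and the second is any indexed cover with
index set $\omega$. For $s\in S$ and $m\in\omega$ put
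\[
c(s,m)=|\{i<|s|:s(i)<m\}|.
\]
Let $A\subseteq S$ and $B\subseteq\omega$ be positive and let $n\in\omega$. By
Lemma~\ref{level} there is a $t$ of length $n$ with $A(t)$ infinite. Choose
$m\in B$ above all terms of $t$. Then choose $s\in A$ extending $t$ with
$s(n)\ge m$. We have $c(s,m)=n$.
\qed

\subsec{Spaces which carry an ultrafilter}

\begin{theorem}\label{ultra}
If $X$ satisfies $\sfin$ and carries an ultrafilter, there is a strong
coloring of type $(1,1)$.
\end{theorem}
\pf Fix an indexed cover $(U_a:a\in I)$ and a finite-to-one $\varphi_0$ such
that $\varphi_0(\cF)$ is an ultrafilter. Given $\varphi_j$, obtain $\psi_j$
from Lemma~\ref{nonq} and put $\varphi_{j+1}=\psi_j\circ\varphi_j$. Every
$\varphi_j$ is finite-to-one, and every $\varphi_j(\cF)$ is an ultrafilter.
For $a,b\in I$ let $c(a,b)$ be the least $j$ with
$\varphi_j(a)=\varphi_j(b)$, or $0$ if there is none.

Let $A$ and $B$ be positive. By (\ref{image}),
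\[
C_j=\varphi_j[A]\cap\varphi_j[B]\in\varphi_j(\cF)
\]
for each $j$. Since $C_0\ne\emptyset$, the color $0$ appears on $A\times B$.
For any $j$ there are distinct $u,v\in C_j$ with $\psi_j(u)=\psi_j(v)$. Take
$a\in A$ and $b\in B$ with $\varphi_j(a)=u$ and $\varphi_j(b)=v$. Then
$\varphi_{j+1}$ identifies $a$ and $b$, while $\varphi_0,\dots,\varphi_j$ do
not. So $c(a,b)=j+1$.
\qed

\section{Positive relations}\label{positive}

Fix a type $\bar n=(n_1,\dots,n_d)$ with sum $N$. A \emph{pattern} is a map
$w:\{1,\dots,N\}\to\{1,\dots,d\}$ which takes each value $l$ exactly $n_l$
times. There are $N!/(n_1!\cdots n_d!)$ patterns.

In the next two lemmas we are given $d$ indexed covers of $X$, each with index
set $\omega$. Their filters are $\cF_1,\dots,\cF_d$, and a set is
\emph{$l$--positive} if it is positive for the $l$--th cover. For a function
$f$ on $[\omega]^{n_1}\times\dots\times[\omega]^{n_d}$, a pattern $w$, and
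$a_1<\dots<a_N$, write
\[
f_w(a_1,\dots,a_N)=f(\{a_r:w(r)=1\},\dots,\{a_r:w(r)=d\}).
\]
The first lemma adapts the usual ultrafilter proof of Ramsey's theorem.

\begin{lemma}\label{spread}
Suppose $X$ satisfies $\sfin$ and $f$ has finitely many values. There are
$l$--positive sets $B_l$, a nondecreasing finite-to-one
$\varphi:\omega\to\omega$, and a color $c_w$ for each pattern $w$, such that
\[
f_w(a_1,\dots,a_N)=c_w
\]
whenever $a_r\in B_{w(r)}$ for all $r\le N$ and
$\varphi(a_{r+1})\ge\varphi(a_r)+2$ for all $r<N$.
\end{lemma}
\pf Extend each $\cF_l$ to an ultrafilter $p_l$, necessarily nonprincipal. Put
$f^N_w=f_w$. For $r=N,\dots,1$ and $a_1<\dots<a_{r-1}$, let
$f^{r-1}_w(a_1,\dots,a_{r-1})$ be the value of $f^r_w(a_1,\dots,a_{r-1},b)$
for $p_{w(r)}$--almost all $b$. Let $c_w$ be the constant $f^0_w$.

Let $D^l_m$ be the set of $b\ge m$ such that
\[
f^r_w(a_1,\dots,a_{r-1},b)=f^{r-1}_w(a_1,\dots,a_{r-1})
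\]
for all $w$ and $r$ with $w(r)=l$ and all $a_1<\dots<a_{r-1}$ below $m$. (For
$r=1$ the tuple is empty.) These are finitely many conditions, so
$D^l_m\in p_l$. The sets $D^l_m$ are therefore $l$--positive, and they
decrease with $m$.

By $\sfin$ there are finite $H^l_m\subseteq D^l_m$ such that
$B_l=\bigcup_mH^l_m$ is $l$--positive. Then $B_l\subseteq D^l_0$, and
$B_l\setminus D^l_m$ is finite for every $m$. Choose $0=m_0<m_1<\cdots$ so
that
\[
B_l\cap[m_{j+1},\infty)\subseteq D^l_{m_j}
\]
for all $l$ and $j$. Let $\varphi$ have the value $j$ on $[m_j,m_{j+1})$.

Take $w$ and $a_1,\dots,a_N$ as in the statement. Since $a_1\in D^{w(1)}_0$,
we have $f^1_w(a_1)=c_w$. If $r\ge2$ and $j=\varphi(a_r)$, then
$a_{r-1}<m_{j-1}$ and $a_r\in D^{w(r)}_{m_{j-1}}$. Hence
$f^r_w(a_1,\dots,a_r)=f^{r-1}_w(a_1,\dots,a_{r-1})$. The lemma follows by
induction on $r$.
\qed

\begin{lemma}\label{separate}
Suppose $X$ carries no ultrafilter. Let $B_l$ be $l$--positive for $l\le d$,
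and let $\varphi:\omega\to\omega$ be finite-to-one. There are $l$--positive
sets $A_l\subseteq B_l$ such that $|\varphi(a)-\varphi(b)|\ge2$ whenever
$a\in A_l$, $b\in A_{l'}$ and $l\ne l'$.
\end{lemma}
\pf Let $\cG_l$ be the filter with base $\{\varphi[B_l\cap F]:F\in\cF_l\}$. It
contains the cofinite sets. If $J$ belongs to an ultrafilter extending
$\cG_l$, then $B_l\cap\varphi^{-1}[J]$ is $l$--positive.

We claim that infinitely many ultrafilters extend $\cG_l$. If there were only
finitely many, some $J$ would belong to exactly one of them, and
$\cG_l\cup\{J\}$ would generate that ultrafilter. Restrict the $l$--th cover
to the index set $B_l\cap\varphi^{-1}[J]$. The image under $\varphi$ of the
filter of this restricted cover contains $\cG_l\cup\{J\}$. So $X$ would carry
an ultrafilter, and the claim is proved.

Regard ultrafilters on $\omega$ as ultrafilters on $\mathbb Z$, so that they
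can be translated. By the claim we may choose ultrafilters
$q_l\supseteq\cG_l$ one after another so that $q_l\ne q_{l'}+e$ for all $l'<l$
and $e\in\{-1,0,1\}$. Distinct ultrafilters have disjoint members. Taking
finite intersections, we obtain $J_l\in q_l$ with
\[
J_l\cap(J_{l'}+e)=\emptyset\qquad(l'<l,\ e\in\{-1,0,1\}).
\]
Put $A_l=B_l\cap\varphi^{-1}[J_l]$.
\qed

\subsec{Proof of Theorem \ref{main}}

Let $M=N!/(n_1!\cdots n_d!)$. We first check that $t_X(\bar n)\ge M$ for every
space. Take distinct points $x_a\in X$ for $a\in\omega$, partition $\omega$
into infinite sets $I_1,\dots,I_d$, and let
$\cU_l=\{X\setminus\{x_a\}:a\in I_l\}$. Color an element of
$[\cU_1]^{n_1}\times\dots\times[\cU_d]^{n_d}$ by the pattern in which its $N$
indices are interleaved. Since $\omega$--covers are infinite, every pattern
appears on every box.

\medskip
(b) Let all $n_l=1$. By Theorem~\ref{powers} and the characterization of
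$\sfin$ quoted in the introduction, the condition in (b) says that $X$
satisfies $\sfin$ and carries no ultrafilter. If this fails,
Theorem~\ref{nonmenger} or Theorem~\ref{ultra} gives a strong coloring of type
$(1,1)$. Adding arguments on which the color does not depend gives one of type
$\bar n$.

Suppose the condition holds, and let $f$ be a coloring of type $\bar n$ with
finitely many values. Pass to countable subcovers and enumerate each
bijectively by $\omega$. Apply Lemma~\ref{spread}, and then apply
Lemma~\ref{separate} to the resulting $B_l$ and $\varphi$. The entries of any
member of $A_1\times\dots\times A_d$, listed in increasing order, satisfy the
hypothesis on $a_1,\dots,a_N$ in Lemma~\ref{spread} for some pattern $w$. So
only the colors $c_w$ occur on this box, and $t_X(\bar n)\le M$.

\medskip
(a) Let $n_l\ge2$. The condition in (a) says that $X$ satisfies $\sone$. If
this fails, let $\cU_l$ be the cover from Theorem~\ref{square}, ordered in
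type $\omega$, and let the other covers be arbitrary. Color a tuple by the
color of the first two elements of its $l$--th entry. Every pair from an
infinite subset of $\cU_l$ is the initial pair of an $n_l$--element subset of
it. So this coloring is strong.

Suppose $X$ satisfies $\sone$. Then it satisfies $\sfin$, and it carries no
ultrafilter by Corollary~\ref{noultra}. Given $f$, obtain $\varphi$ and
$A_1,\dots,A_d$ from Lemmas~\ref{spread} and~\ref{separate} as before. By
Lemma~\ref{q} we may shrink each $A_i$ to an $i$--positive set on which
$\varphi$ is injective. Shrink it once more so that $\varphi$ has constant
parity on it. Now the $A_i$ are disjoint, and the values of $\varphi$ at any
two points of their union differ by at least $2$. By Lemma~\ref{spread} only
the colors $c_w$ occur on $[A_1]^{n_1}\times\dots\times[A_d]^{n_d}$.
\qed

\section{Examples and cardinals}\label{examples}

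By Theorems~\ref{main} and~\ref{powers}, a space satisfies $\pol$ iff it
satisfies $\sfin$ and carries no ultrafilter.

Recall that $X$ is \emph{Hurewicz} if, given open covers $\cU_n$, there are
finite $\cV_n\subseteq\cU_n$ such that each point is in $\bigcup\cV_n$ for all
but finitely many $n$. We use the standard facts that the Menger and Hurewicz
properties are preserved by closed subspaces, continuous images, countable
unions, and products with compact spaces. Filters on $\omega$ are viewed as
subspaces of $\mathcal P(\omega)=2^\omega$.

\begin{lemma}\label{transfer}
If all finite powers of $X$ are Menger (respectively, Hurewicz), then so is
$\varphi(\cF)$, for every indexed cover of $X$ and every finite-to-one
$\varphi$.
\end{lemma}
\pf For $n\ge1$ define the open sets $W_j\subseteq X^n$ by (\ref{wj}). The set
\[
\{(x,A)\in X^n\times\mathcal P(\omega):
 (\forall j)(x\in W_j\Rightarrow j\in A)\}
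\]
is closed. Its projection to $\mathcal P(\omega)$ consists of the supersets of
the sets $\varphi[I_E]$ with $1\le|E|\le n$. The union of these projections
over $n$ is $\varphi(\cF)$.
\qed

\begin{theorem}
If all finite powers of $X$ are Hurewicz, then $X$ satisfies $\pol$. In
particular, the Cantor set satisfies $\pol$ but not $\sone$.
\end{theorem}
\pf The powers are Menger, so $X$ satisfies $\sfin$. By Lemma~\ref{transfer}
it remains to see that no nonprincipal ultrafilter $q$ is Hurewicz. Continuous
images of Hurewicz spaces in $\omega^\omega$ are bounded (Hurewicz; see
\cite[Theorem 4.3]{JMSS}). If the increasing enumerations of the members of
$q$ were bounded, then $q$ would be meager. This is impossible, because $q$
and its image under complementation cover $\mathcal P(\omega)$.

The powers of $2^\omega$ are compact, hence Hurewicz. The covers
$\{\{x:x(n)=0\},\{x:x(n)=1\}\}$, $n\in\omega$, show that $2^\omega$ is not
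Rothberger.
\qed

Here $\mathfrak d$ is the dominating number, $\mathfrak u$ is the least size
of a base of a nonprincipal ultrafilter on $\omega$, and $\covm$ is the least
number of meager sets covering the line. By
\cite[Theorems 4.6, 4.8 and 4.11]{JMSS},
\[
\begin{gathered}
\non(\sfin)=\mathfrak d,\qquad\non(\sone)=\covm,\\
\non(\spl)=\mathfrak u.
\end{gathered}
\]

\begin{theorem}
$\non(\pol)=\min\{\mathfrak d,\mathfrak u\}$.
\end{theorem}
\pf Since $\pol$ implies both $\sfin$ and $\spl$, we have
$\non(\pol)\le\min\{\mathfrak d,\mathfrak u\}$. Let $X$ be an infinite set of
reals with $|X|<\min\{\mathfrak d,\mathfrak u\}$. Then $X$ satisfies $\sfin$.
Each filter $\varphi(\cF)$ contains the cofinite sets and has a base of size
at most $|X|<\mathfrak u$, so it is not an ultrafilter. Hence $X$ satisfies
$\pol$.
\qed

In Laver's model $\covm=\aleph_1$ and $\mathfrak d=\mathfrak u=\aleph_2$ (see
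Blass \cite{B2}). So the equality $\non(\pol)=\covm$ fails there, while it
holds under CH. This completes the solution of Problem~\ref{ppol}.

\begin{theorem}\label{canjar}
The following are equivalent:
\begin{enumerate}
\item Some space satisfies $\sfin$ but not $\pol$.
\item Some nonprincipal ultrafilter on $\omega$ is Menger.
\item Some set of reals satisfies $\sfin$ but not $\pol$.
\end{enumerate}
\end{theorem}
\pf $1\Rightarrow2$: Such a space carries an ultrafilter, which is Menger by
Lemma~\ref{transfer}.

$2\Rightarrow3$: Let $X=q$ be a Menger nonprincipal ultrafilter. As observed
in \cite{CRZ}, its finite powers are Menger: the continuous map
\[
(A,B_1,\dots,B_n)\mapsto(A\cup B_1,\dots,A\cup B_n)
\]
sends $q\times\mathcal P(\omega)^n$ onto $q^n$. So $X$ satisfies $\sfin$. The
sets $U_j=\{A\in q:j\in A\}$ form an indexed cover whose filter is $q$, so $X$
carries an ultrafilter.

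$3\Rightarrow1$ is trivial.
\qed

A filter is Menger iff its Mathias forcing adds no dominating real
(Chodounsk\'y, Repov\v{s} and Zdomskyy \cite{CRZ}). Canjar \cite{C} proved
that ultrafilters with this property exist if $\mathfrak d=\mathfrak c$, and
that they are P--points. Shelah proved it consistent that there are no
P--points (see \cite{W}). By Theorem~\ref{canjar}, the equivalence of $\pol$
and $\sfin$ is therefore independent of ZFC.

We do not know whether the powers are needed in the splitting condition of
Theorem~\ref{main}(b).

\begin{problem}
If $X$ satisfies $\sfin$ and $\spl$, must $X^2$ satisfy $\spl$?
\end{problem}

\section{Lusin sets}\label{lusin}

An uncountable $X\subseteq\mathbb R$ is a \emph{Lusin set} if it meets every
nowhere dense set in a countable set. For a set of reals $X$, let $\cK$ be the
collection of families of open sets whose closures cover $X$. Let $\cK_\om$
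consist of the families $\cU$ of open sets such that each finite subset of $X$
lies in the closure of a member of $\cU$, while $X$ itself does not. The
relation $\cK_\om\to(\cK)^2_k$ says that for every $\cU\in\cK_\om$ and every
$f:[\cU]^2\to k$, the function $f$ is constant on $[\cV]^2$ for some
$\cV\subseteq\cU$ in $\cK$.

Scheepers \cite{S4} proved that an uncountable set of reals satisfying
$\cK_\om\to(\cK)^2_2$ is a Lusin set. He asked whether the relation
characterizes Lusin sets (\cite[Problem 4]{S4}; also \cite[Problem 14.1]{T}).
It does.

\begin{theorem}
Every Lusin set satisfies $\cK_\om\to(\cK)^2_k$ for every finite $k$.
\end{theorem}

We use the game in which, in each of $\omega$ innings, ONE plays an open cover
and TWO picks a member of it. TWO wins if the chosen sets cover the space.
Pawlikowski \cite{P} proved that ONE has no winning strategy if the space is
Rothberger. The method of deriving partition relations from such games is due
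to Scheepers; see \cite{S5}. The proof below works whether open sets and
closures are taken in $\mathbb R$ or in $X$. In both cases the boundary of an
open set is nowhere dense in $\mathbb R$, and so meets $X$ in a countable set.

\medskip
\pf First, every $\cA\in\cK$ has a countable subfamily in $\cK$. Take a
countable subfamily with the same union $O$. The set $X\setminus O$ lies in
the boundary of $O$, so countably many further members of $\cA$ suffice.

Let $\cU\in\cK_\om$ and $f:[\cU]^2\to k$. The sets
$\{U\in\cU:x\in\overline U\}$, for $x\in X$, have the finite intersection
property and empty intersection. Let $p$ be an ultrafilter on $\cU$ containing
them. Then $p$ is nonprincipal and $p\subseteq\cK$. For $U\in\cU$ let $i(U)$
be the value of $f(\{U,V\})$ for $p$--almost all $V$. Fix $i$ such that
$\cA=\{U:i(U)=i\}\in p$. For each finite sequence
$\sigma=(U_0,\dots,U_{m-1})$ from $\cA$, the family
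\[
\{V\in\cA:V\ne U_j\mbox{ and }f(\{U_j,V\})=i\mbox{ for all }j<m\}
\]
is in $p$. Choose a countable subfamily $\cB_\sigma\in\cK$ of it. Call
$\sigma$ \emph{legal} if $U_j\in\cB_{\sigma\rest j}$ for all $j<m$. There are
only countably many legal sequences. Hence the set $C$ of points of $X$ lying
on the boundary of some term of a legal sequence is countable.

Let $X'$ be the topological sum of $X\setminus C$ and the discrete space $C$.
The set $X\setminus C$ is Lusin, hence Rothberger (Rothberger \cite{R}). So
$X'$ is Rothberger. If $\sigma$ is legal and $U\in\cB_\sigma$, then
\[
\overline U\cap X=(U\cap(X\setminus C))\cup(\overline U\cap C)
\]
is open in $X'$.

Define a strategy for ONE on $X'$ as follows. At the legal position $\sigma$,
initially empty, ONE plays $\{\overline U\cap X:U\in\cB_\sigma\}$. When TWO
replies, ONE appends to $\sigma$ a set $U\in\cB_\sigma$ which represents the
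reply. By Pawlikowski's theorem ONE loses some play following this strategy.
That play gives sets $U_0,U_1,\dots$ whose closures cover $X$, and
$f(\{U_j,U_m\})=i$ for all $j<m$.
\qed

\end{document}
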